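\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mN}{\mathbb N}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\bhat}{\widehat b}
\newcommand{\fhat}{\widehat f}
\newcommand{\dainf}{$dA_{\infty}$}

\begin{document}

\title{Free twisted dgas and minimal derived $A_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Sagave showed that a differential graded algebra over an arbitrary
  commutative ring has a minimal derived $A_\infty$-algebra model, and that
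  this model is unique up to $E_2$-equivalence. We give a short and
  elementary proof. A model is obtained by killing cycles in a free algebra
  and recording the stage at which each generator is adjoined. The same
  construction, applied three times, connects any two minimal models by a
  zig-zag that commutes strictly with their maps to the dga. No model
  categories, homotopy transfer, or homotopies of maps are used.
\end{abstract}
\maketitle

\section{Introduction}

The homology of a differential graded algebra $A$ over a field carries an
$A_\infty$-structure which has zero differential and is equivalent to $A$.
This is Kadeishvili's minimal model \cite{Kadeishvili}. Its construction
starts from a linear choice of representing cycles, and over a general
commutative ring $k$ no such choice need exist.

Sagave \cite{Sagave} overcame this by replacing $H_*(A)$ with a projective
resolution. The resolution degree is a second grading, and the structure one
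finds is that of a \emph{derived $A_\infty$-algebra}, or
\emph{\dainf-algebra}. It consists of operations $m_{ij}$ of arity $j$ that
lower the resolution degree by $i$, and it is \emph{minimal} if $m_{01}=0$. A
map is an \emph{$E_2$-equivalence} if it becomes an isomorphism after taking
homology first for $m_{01}$ and then for $m_{11}$. A \emph{minimal model} of
$A$ is a $k$-projective minimal \dainf-algebra $E$ with an $E_2$-equivalence
$E\to A$. The purpose of this paper is to give a short proof of the main
theorem of \cite{Sagave}, which is Theorem~1.1 there. As in that paper, all
algebras and maps are strictly unital.

\begin{theorem}[Sagave]\label{thm:main}
  Let $k$ be a commutative ring and let $A$ be a dga over $k$.
  \begin{enumerate}[(i)]
  \item The dga $A$ has a minimal model.
  \item Any two minimal models $E\to A$ and $E'\to A$ fit into a commutative
    diagram of $E_2$-equivalences
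    \[\xymatrix@R=1.3pc{
      E\ar[drr] & P\ar[l]\ar[r] & R\ar[d] & P'\ar[l]\ar[r] & E'\ar[dll]\\
      && A}\]
    in which $P$, $R$, and $P'$ are $k$-projective minimal \dainf-algebras.
  \item For every minimal model $E$, the operations $m_{11}$ and $m_{02}$
    make $E$ a $k$-projective resolution of the graded algebra $H_*(A)$.
  \end{enumerate}
\end{theorem}

The two proofs known to us first resolve $A$ by an algebra in bicomplexes, and
then move the structure to the vertical homology of that algebra. Sagave finds
the resolution in a resolution model structure on simplicial dgas. He moves
the structure, and compares different choices, by two inductive obstruction
arguments. Maes and Muro \cite{MaesMuro}, who treat a large class of reduced
Koszul operads, avoid simplicial methods. They use the Cartan--Eilenberg model
structure of \cite{MuroRoitzheim}, Koszul duality for a derived operad, the
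homotopy transfer theorem, and, for uniqueness, the bar-cobar adjunction.

We dispense with both steps. Minimality only asks that the differential
$\sum_i\pm m_{i1}$ lower the resolution degree, and a free algebra built by
killing cycles has this property if the generators of the $p$-th stage are
put in resolution degree $p$. This proves (i), with a model that is strictly
associative and maps strictly to $A$. The construction works just as well when
the target is an arbitrary \dainf-algebra, because a map out of a free algebra
can be prescribed on tensors whose first entry is a generator
(Lemma~\ref{lem:free}). That lemma is the only $A_\infty$-computation we need.
For (ii), we resolve $E$ and $E'$ by free algebras $P$ and $P'$, and we obtain
$R$ by killing cycles in their free product. The argument applies to all
minimal models, however they were constructed.

It also shows that a minimal model determines the dga.

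\begin{theorem}\label{thm:recover}
  Every \dainf-algebra $Q$ receives an $E_2$-equivalence from a free minimal
  twisted dga $P$. The quasi-isomorphism type of the dga underlying $P$
  depends only on $Q$. If $Q$ is a minimal model of a dga $A$, it is the
  quasi-isomorphism type of $A$.
\end{theorem}

Sagave recovers $A$ as an endomorphism algebra \cite[Theorem 1.2]{Sagave}, and
Maes and Muro recover it as a cobar construction. We do not reprove these
particular descriptions.

The free algebras used here have a long history. Killing cycles goes back to
Tate \cite{Tate}, and our model of $A$ is an associative form of the filtered
model of Halperin and Stasheff \cite{HalperinStasheff}, extended to filtered
targets by Halperin and Tanr\'e \cite{HalperinTanre}. Associative versions
over rings appear in the work of Saneblidze (see \cite{Saneblidze} and the
references there), and Huebschmann \cite{Huebschmann} studies related free
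models in multicomplexes. So part (i) is in substance the observation that a
filtered model is a minimal model in Sagave's sense. Our way of building it is
a small object argument, with a lifting condition of the kind used for
filtered complexes in \cite{CELW20}. Comparing two resolutions through their
coproduct is also a familiar device. What we add is Lemma~\ref{lem:free} and
its use in comparing free models with arbitrary ones. The closest result we
know is the description by Lyubashenko and Manzyuk \cite{LM} of the functors
out of a free $A_\infty$-category. Our models are large, and the transfer
methods of \cite{Sagave,MaesMuro} remain better suited to computing small
ones.

\subsection*{Organization}
Section~\ref{sec:defs} recalls the definitions in terms of filtrations.
Section~\ref{sec:resolving} contains the construction. We deduce
Theorem~\ref{thm:main} from it in Section~\ref{sec:minimal}, and
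Theorem~\ref{thm:recover} in Section~\ref{sec:recover}. Two lemmas on maps out
of free algebras, which are independent of
Sections~\ref{sec:resolving}--\ref{sec:recover}, are proved in
Section~\ref{sec:lemmas}.

\subsection*{Notation and conventions}
Modules and tensor products are over $k$. Bigraded modules $E=(E_{pt})$ are
indexed by $p\in\mN$ and $t\in\mZ$. An element $a\in E_{pt}$ has
\emph{horizontal degree} $h(a)=p$ and \emph{degree} $|a|=p+t$. We identify $E$
with its total graded module and filter it by
$F_pE=\bigoplus_{i\le p}E_{i*}$, so that $F_pE=0$ for $p<0$. A linear map is
\emph{filtered} if it preserves every $F_p$. Differentials have degree $-1$,
and Koszul signs refer to the degree $|\cdot|$. The suspension $sE$ has
$h(sa)=h(a)$ and $|sa|=|a|+1$. We write
\[
BE=\bigoplus_{n\ge1}(sE)^{\otimes n},\qquad
[a_1|\cdots|a_n]=sa_1\otimes\dots\otimes sa_n,
\]
and call $n$ the \emph{length} of this tensor.

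\section{\texorpdfstring{\dainf}{Derived A-infinity}-algebras and filtered
  complexes}\label{sec:defs}

We use the description of \dainf-algebras as $A_\infty$-algebras with a split
filtration, due to Cirici, Egas Santander, Livernet, and Whitehouse
\cite[Theorem 4.56]{CELW18}. Linear maps $b\colon BE\to sE$ of degree $-1$ and
$f\colon BE\to sQ$ of degree $0$ have the usual extensions
\[
\bhat=\sum_{r,t\ge0}1^{\otimes r}\otimes b\otimes1^{\otimes t}\colon BE\to BE,
\qquad
\fhat=\sum_{r\ge1}f^{\otimes r}\colon BE\to BQ.
\]
In such formulas one sums over all ways of cutting a tensor into consecutive
non-empty blocks, one for each factor, where a factor $1$ takes a block of
length one.

\begin{definition}\label{def:algebra}
  A \emph{\dainf-algebra} is a bigraded module $E$ with an element
  $1\in E_{00}$ and a filtered map $b\colon BE\to sE$ of degree $-1$ such that
  $b\bhat=0$ and
  \[
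  b[1|a]=[a],\quad b[a|1]=(-1)^{|a|}[a],\quad
  b[a_1|\cdots|a_n]=0\ \text{ if $n\ne2$ and some $a_i=1$}.
  \]
  Its differential $d$ is given by $b[a]=-[da]$. It is \emph{minimal} if
  $dF_pE\subseteq F_{p-1}E$ for all $p$, and \emph{$k$-projective} if every
  $E_{pt}$ is a projective module.
\end{definition}

\begin{definition}\label{def:map}
  Let $E$ and $Q$ be \dainf-algebras. A \emph{premap} from $E$ to $Q$ is a
  filtered linear map $f\colon BE\to sQ$ of degree $0$ with
  \[
  f[1]=[1],\qquad f[a_1|\cdots|a_n]=0\ \text{ if $n\ge2$ and some $a_i=1$}.
  \]
  It is a \emph{map of \dainf-algebras}, written $f\colon E\to Q$, if its
  \emph{defect} $D=b\fhat-f\bhat$ is zero. The composite of two maps is
  $g\fhat$. We define $f_1\colon E\to Q$ by $f[a]=[f_1a]$, and we call $f$
  \emph{strict} if it vanishes on tensors of length at least $2$.
\end{definition}

\begin{remark}\label{rem:signs}
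  These are Sagave's definitions in different notation. Let
  $\widetilde m_{in}\colon(sE)^{\otimes n}\to sE$ be the suspended form of
  $m_{in}$ used in \cite[\S4]{Sagave}. For $\alpha=[a_1|\cdots|a_n]$, the
  translation is
  \[
  b\alpha=\sum_{i\ge0}(-1)^{\theta(\alpha)+i|\alpha|}\,\widetilde m_{in}\alpha,
  \qquad \theta(\alpha)=\sum_{r<t}h(a_r)\,|sa_t|,
  \]
  and the same formula relates $f$ to the components $\widetilde f_{in}$ of a
  map. Together, the two signs turn the Koszul rule for bidegrees into the one
  for total degrees and absorb the factor $(-1)^i$ in Sagave's relations.
  Those relations are then the components of $b\bhat=0$ and $D=0$, sorted by
  length and by the drop in horizontal degree. The unit conditions correspond
  term by term. In particular $da=\sum_i(-1)^{i|a|}m_{i1}a$, so minimality
  means $m_{01}=0$.
\end{remark}

Put $Z^r_pQ=\{q\in F_pQ\mid dq\in F_{p-r}Q\}$. The homology of $Q$ with
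respect to $m_{01}$ and then $m_{11}$ is the second page of the spectral
sequence of the filtered complex $(Q,d)$, namely
\begin{equation}\label{eq:E2}
  E^2_p(Q)=Z^2_pQ\big/\bigl(Z^1_{p-1}Q+dZ^1_{p+1}Q\bigr).
\end{equation}
For a map $f$ of \dainf-algebras, $f_1$ is a filtered chain map, and $f$ is an
\emph{$E_2$-equivalence} if $f_1$ induces an isomorphism on every $E^2_p$. If
two of $f$, $g$, and their composite are $E_2$-equivalences, then so is the
third.

\begin{definition}\label{def:tdga}
  A \emph{twisted dga}, or \emph{tdga}, is an associative unital bigraded
  algebra with a filtered differential $d$ that makes its total graded algebra
  a dga. A \emph{free minimal tdga} is a tdga whose underlying algebra is the
  free associative algebra $k\langle X\rangle$ on a bigraded set $X$, with
  $dx\in F_{h(x)-1}$ for all $x\in X$.
\end{definition}

A tdga is a \dainf-algebra with $b[a]=-[da]$, $b[a|a']=(-1)^{|a|}[aa']$, and
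$b=0$ on longer tensors. Strict maps between tdgas are the same as filtered
dga maps, and a dga is a tdga concentrated in horizontal degree $0$. A free
minimal tdga is minimal by the Leibniz rule. It is $k$-projective, since the
words in $X$ form a basis. The \emph{free product} of two free minimal tdgas
$P=k\langle X\rangle$ and $P'=k\langle X'\rangle$ is the free minimal tdga
$P*P'=k\langle X\sqcup X'\rangle$, with the given differentials on the
generators.

\section{Resolving \texorpdfstring{\dainf}{derived A-infinity}-algebras by
  free twisted dgas}\label{sec:resolving}

In this section $Q$ is an arbitrary \dainf-algebra. Both existence and
uniqueness of minimal models will follow from the next statement.

\begin{theorem}\label{thm:factor}
  Let $f\colon P\to Q$ be a map from a free minimal tdga. By adjoining
  generators to $P$ one can form a free minimal tdga $R$ such that $f$ extends
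  to an $E_2$-equivalence $g\colon R\to Q$. If $Q$ is a tdga and $f$ is
  strict, then $g$ can be chosen strict.
\end{theorem}

We need to extend maps to new generators, and we need to recognize
$E_2$-equivalences.

\begin{proposition}\label{prop:extend}
  Let $f\colon P\to Q$ be a map from a free minimal tdga.
  \begin{enumerate}[(i)]
  \item Let $P\langle Y\rangle$ be a free minimal tdga obtained from $P$ by
    adjoining generators $y\in Y$ with $dy\in P$. Suppose given elements
    $q_y\in F_{h(y)}Q$ of degree $|y|$ with $dq_y=f_1(dy)$. Then $f$ extends
    to a map $g\colon P\langle Y\rangle\to Q$ with $g_1y=q_y$.
  \item If $f'\colon P'\to Q$ is a second map from a free minimal tdga, then
    $f$ and $f'$ have a common extension $P*P'\to Q$.
  \end{enumerate}
  If $Q$ is a tdga and the given maps are strict, the extensions can be chosen
  strict.
\end{proposition}

In the strict case, which is all that Theorem~\ref{thm:main}(i) requires, this
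is the universal property of a free algebra. The general case is proved in
Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:lifting}
  A map $g\colon R\to Q$ of \dainf-algebras is an $E_2$-equivalence if it
  satisfies the following condition for all $p\ge0$.
  \begin{itemize}
  \item[$(L_p)$] For every cycle $z\in F_{p-1}R$ and every $q\in F_pQ$ with
    $g_1z=dq$, there is an element $y\in F_pR$ with $dy=z$ and $g_1y=q$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Note that $(L_p)$ holds trivially for $p<0$. Let $r\ge1$ and
  $q\in Z^r_pQ$. Applying $(L_{p-r})$ to the pair $(0,dq)$ gives a cycle
  $z\in F_{p-r}R$ with $g_1z=dq$. Applying $(L_p)$ to $(z,q)$ then gives
  $y\in Z^r_pR$ with $g_1y=q$. So $g_1$ maps $Z^r_pR$ onto $Z^r_pQ$. Hence it
  is surjective on both the numerator and the denominator of \eqref{eq:E2}.

  It follows that $E^2_p(g)$ is surjective, and that every class in its kernel
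  has a representative $x\in Z^2_pR$ with $g_1x=0$. Applying $(L_{p-1})$ to
  $(dx,0)$ gives $y\in Z^1_{p-1}R$ with $dy=dx$ and $g_1y=0$. Applying
  $(L_{p+1})$ to $(x-y,0)$ gives $u\in Z^1_{p+1}R$ with $du=x-y$. Thus
  $x=y+du$ represents zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
  We construct free minimal tdgas
  $P=R^{-1}\subseteq R^0\subseteq R^1\subseteq\cdots$ with compatible maps $g$
  to $Q$, starting from $f$. Suppose that $g\colon R^{p-1}\to Q$ is given. For
  every $n\in\mZ$ and every pair $(z,q)$ consisting of a cycle
  $z\in F_{p-1}R^{p-1}$ of degree $n-1$ and an element $q\in F_pQ$ of degree
  $n$ with $g_1z=dq$, adjoin a generator $y$ with
  \[ h(y)=p,\qquad |y|=n,\qquad dy=z. \]
  The derivation $d$ squares to zero because it does so on generators. So we
  obtain a free minimal tdga $R^p$. Proposition~\ref{prop:extend}(i) extends
  $g$ to $R^p$ with $g_1y=q$, and does so strictly in the strict case.

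  Let $R$ be the union of the $R^p$. The maps assemble to $g\colon R\to Q$,
  since $BR$ is the union of the $BR^p$. The generators of $R$ outside
  $R^{p-1}$ have horizontal degree at least $p$, so
  $F_{p-1}R=F_{p-1}R^{p-1}$. Therefore $(L_p)$ holds by the construction of
  $R^p$, and Lemma~\ref{lem:lifting} applies.
\end{proof}

The ground ring is the free minimal tdga on no generators. The unit of $Q$
defines a strict map $k\to Q$ (see Lemma~\ref{lem:unit}), so we obtain

\begin{corollary}\label{cor:exists}
  There is an $E_2$-equivalence $P\to Q$ from a free minimal tdga. If $Q$ is a
  tdga, it can be chosen strict.\qed
\end{corollary}

\begin{example}
  Let $\ell$ be an odd prime, let $k=\mZ/\ell^2$, and let $A$ be the exterior
  algebra on an element $w$ of degree $1$ with $dw=\ell$. This dga is studied
  in \cite[\S5]{Sagave}. Starting from $k\to A$, stage $0$ adjoins a cycle $x$
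  with $g_1x=\ell w$, and stage $1$ adjoins a generator $y$ with $dy=\ell$ and
  $g_1y=w$. Now $\ell y-x$ is a cycle in $F_1$ that maps to zero, so stage $2$
  adjoins a generator $u$ with $du=\ell y-x$. In terms of the components of
  $d$, this says $m_{11}u=\ell y$ and $m_{21}u=-x$. The higher operations thus
  appear because the cycles we kill need not be homogeneous for the horizontal
  degree.
\end{example}

\section{Minimal models}\label{sec:minimal}

Two free resolutions can be compared without mapping one to the other.

\begin{proposition}\label{prop:compare}
  Let $P\to Q$ and $P'\to Q$ be $E_2$-equivalences from free minimal tdgas to
  a \dainf-algebra. They have a common extension to an $E_2$-equivalence
  $R\to Q$, where $R$ is a free minimal tdga containing $P$ and $P'$ as
  sub-tdgas. The two inclusions are $E_2$-equivalences.
\end{proposition}
\begin{proof}
  Proposition~\ref{prop:extend}(ii) gives a common extension $P*P'\to Q$, and
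  Theorem~\ref{thm:factor} extends it further to an $E_2$-equivalence
  $R\to Q$. The last claim follows from the two-out-of-three property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Part (i) is Corollary~\ref{cor:exists} for $Q=A$.

  For (ii), the same corollary provides $E_2$-equivalences $P\to E$ and
  $P'\to E'$ from free minimal tdgas. Proposition~\ref{prop:compare}, applied
  to the composites $P\to E\to A$ and $P'\to E'\to A$, gives $R$ and the rest
  of the diagram.

  For (iii), let $f\colon E\to A$ be a minimal model. Consider the components
  of $b\bhat=0$ on tensors of length $1$, $2$, and $3$ that lower the
  horizontal degree by $2$, $1$, and $0$, respectively. As $m_{01}=0$, they say
  that $m_{11}m_{11}=0$, that $m_{11}$ is a derivation for $m_{02}$, and that
  $m_{02}$ is associative. All elements of $E_{0*}$ are $d$-cycles. Let
  $\varepsilon\colon E\to H_*(A)$ send $a\in E_{0*}$ to the class of $f_1a$,
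  and let it vanish in positive horizontal degrees. It preserves the unit, and
  $\varepsilon m_{11}=0$ because $m_{11}=\pm d$ on $E_{1*}$. For
  $a,a'\in E_{0*}$, the equation $D[a|a']=0$ shows that
  $f_1m_{02}(a\otimes a')$ and $f_1(a)f_1(a')$ differ by a boundary. So
  $\varepsilon$ is multiplicative. Finally, $E^2(E)$ is the homology of
  $(E,m_{11})$, and $E^2(A)$ is $H_*(A)$ in horizontal degree $0$. The
  isomorphism $E^2(f)$ between them is the map induced by $\varepsilon$. Hence
  $\varepsilon$ is a resolution.
\end{proof}

\section{Recovering the dga}\label{sec:recover}

Our filtrations are exhaustive and bounded below, so their spectral sequences
converge, and an $E_2$-equivalence induces an isomorphism on the homology of
$d$ \cite[5.5.1 and 5.2.12]{Weibel}. In particular, a strict $E_2$-equivalence
of tdgas is a quasi-isomorphism of the underlying dgas.

\begin{proof}[Proof of Theorem \ref{thm:recover}]
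  Corollary~\ref{cor:exists} provides $P\to Q$. For a second choice $P'\to Q$,
  Proposition~\ref{prop:compare} gives quasi-isomorphisms of dgas
  $P\to R\leftarrow P'$. Now let $Q\to A$ be a minimal model, and choose a
  strict $E_2$-equivalence $P''\to A$ from a free minimal tdga. Comparing it
  with $P\to Q\to A$ in the same way gives quasi-isomorphisms of dgas
  $P\to R\leftarrow P''\to A$.
\end{proof}

\begin{corollary}
  Two dgas are quasi-isomorphic if and only if their minimal models are
  connected by a zig-zag of $E_2$-equivalences.
\end{corollary}
\begin{proof}
  Given a quasi-isomorphism $A\to A'$, every minimal model of $A$ is also one
  of $A'$. So one implication follows from Theorem~\ref{thm:main}(ii). Given
  an $E_2$-equivalence $Q\to Q'$, every free minimal tdga resolving $Q$ also
  resolves $Q'$. So the other follows from Theorem~\ref{thm:recover}.
\end{proof}

\section{Two lemmas}\label{sec:lemmas}

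It remains to prove Proposition~\ref{prop:extend}. We fix a free minimal tdga
$P=k\langle X\rangle$ and a \dainf-algebra $Q$. The tensors
$[w_1|\cdots|w_n]$ whose entries are words in $X$ form a basis of $BP$. Such a
tensor is \emph{degenerate} if one of the words is the empty word $1$, and it
is a \emph{string} otherwise. A string is \emph{basic} if $w_1$ is a single
letter. A \emph{value} for a string $\alpha$ is an element of
$F_{h(\alpha)}sQ$ of degree $|\alpha|$. A premap from $P$ to $Q$ is prescribed
on degenerate tensors, so it amounts to a choice of a value for each string.

\begin{lemma}\label{lem:unit}
  The defect of any premap $f$ from $P$ to $Q$ vanishes on degenerate tensors.
\end{lemma}
\begin{proof}
  Let $\alpha=[w_1|\cdots|w_n]$ with $w_i=1$. If $n=1$, both $b\fhat\alpha$
  and $f\bhat\alpha$ are zero since $d1=0$. For $n\ge2$, let $\alpha^\circ$ be
  $\alpha$ with the $i$-th entry deleted. A term of $b\fhat\alpha$ can be
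  non-zero only if $w_i$ forms a block by itself and there is exactly one
  other block. So $b\fhat\alpha$ is
  \[
  f\alpha^\circ\ \text{ if } i=1,\qquad 0\ \text{ if } 1<i<n,\qquad
  -(-1)^{|\alpha^\circ|}f\alpha^\circ\ \text{ if } i=n.
  \]
  In $\bhat\alpha$, multiplying $w_i$ with its right neighbor gives
  $(-1)^e\alpha^\circ$, and multiplying it with its left neighbor gives
  $-(-1)^e\alpha^\circ$, where $e=\sum_{j<i}|sw_j|$. Every other non-zero term
  has length at least $2$ and an entry $1$, so $f$ annihilates it. Hence
  $f\bhat\alpha=b\fhat\alpha$ in each of the three cases.
\end{proof}

\begin{lemma}\label{lem:free}
  Suppose that a value is chosen for each basic string.
  \begin{enumerate}[(i)]
  \item There is a unique premap $f$ from $P$ to $Q$ which takes these values
    and whose defect vanishes on all basic strings of length at least $2$.
  \item If $df_1x=f_1dx$ for all $x\in X$, then $f$ is a map of
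    \dainf-algebras.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The \emph{size} of a string is the pair formed by its horizontal degree and
  its total number of letters. We order sizes lexicographically, which is a
  well-ordering. A proper block of a string is smaller than the string. The
  rule
  \[
  \beta=[x|w_2|\cdots|w_n]\ \longmapsto\ \beta'=[xw_2|w_3|\cdots|w_n]
  \]
  is a size-preserving bijection from the basic strings of length at least $2$
  to the non-basic strings. We claim that
  \begin{equation}\label{eq:leading}
    \bhat\beta=\pm\beta'+\rho,
  \end{equation}
  where $\rho$ is a linear combination of degenerate tensors, basic strings,
  and strings smaller than $\beta$. Indeed, multiplying the first two entries
  gives $\pm\beta'$. The term $\pm[dx|w_2|\cdots|w_n]$ lies in
  $F_{h(\beta)-1}$ because $P$ is minimal. All remaining terms still have $x$
  as their first entry.

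  (i) By \eqref{eq:leading}, the condition $D\beta=0$ reads
  \[ \pm f\beta'=b\fhat\beta-f\rho. \]
  The right hand side involves $f$ only on degenerate tensors, basic strings,
  and strings smaller than $\beta'$. So these equations define $f$ on the
  non-basic strings, uniquely, by recursion on the size. The element $f\beta'$
  has degree $|\beta'|$, and it lies in $F_{h(\beta')}sQ$ because $b$, $\bhat$,
  and the values already defined respect the filtration.

  (ii) The hypothesis says that $D[x]=0$ for $x\in X$. Together with (i) and
  Lemma~\ref{lem:unit}, it shows that $D$ vanishes on all basic strings and
  all degenerate tensors. From the definitions of $\bhat$ and $\fhat$ we have
  $\bhat\fhat-\fhat\bhat=\sum_{r,t\ge0}f^{\otimes r}\otimes D\otimes
  f^{\otimes t}$. We compose this with $b$. Since $b\bhat=0$ on $BQ$ and
  $\bhat\bhat=0$ on $BP$, the left hand side becomes
  $-b\fhat\bhat=-D\bhat$. Evaluating on $\beta$ and using \eqref{eq:leading}
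  gives
  \[
  \pm D\beta'+D\rho
  =-\sum_{r,t\ge0}b\,(f^{\otimes r}\otimes D\otimes f^{\otimes t})\,\beta .
  \]
  Assume inductively that $D$ vanishes on all strings smaller than $\beta'$.
  Then $D\rho=0$. Each term on the right applies $D$ either to the basic
  string $\beta$ or to a proper block of it, and so is zero. Hence
  $D\beta'=0$, and $D=0$ by induction on the size.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extend}]
  We choose values for the basic strings of $P\langle Y\rangle$ in case (i),
  and for those of $P*P'$ in case (ii). On basic strings lying in $BP$ we use
  $f$. In case (i) we send $[y]$ to $[q_y]$, and in case (ii) we use $f'$ on
  basic strings lying in $BP'$. All other basic strings get the value $0$. Let
  $g$ be the premap given by Lemma~\ref{lem:free}(i).

  Since $P$ is a sub-tdga, the restriction of $g$ to $BP$ is a premap whose
  defect is the restriction of the defect of $g$. By the uniqueness in
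  Lemma~\ref{lem:free}(i), this restriction is $f$. In case (ii), $g$ restricts
  to $f'$ for the same reason. So $dg_1=g_1d$ on the generators of $P$ and of
  $P'$. In case (i) we also have $dg_1y=dq_y=f_1dy=g_1dy$ for $y\in Y$. By
  Lemma~\ref{lem:free}(ii), $g$ is a map of \dainf-algebras.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CELW18}
J.~Cirici, D.~Egas Santander, M.~Livernet, and S.~Whitehouse.
Derived $A$-infinity algebras and their homotopies.
\emph{Topology Appl.}, 235:214--268, 2018.

\bibitem{CELW20}
J.~Cirici, D.~Egas Santander, M.~Livernet, and S.~Whitehouse.
Model category structures and spectral sequences.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 150, 2020. arXiv:1805.00374.

\bibitem{HalperinStasheff}
S.~Halperin and J.~Stasheff.
Obstructions to homotopy equivalences.
\emph{Adv. Math.}, 32:233--279, 1979.

\bibitem{HalperinTanre}
S.~Halperin and D.~Tanr\'e.
Homotopie filtr\'ee et fibr\'es $C^\infty$.
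\emph{Illinois J. Math.}, 34:284--324, 1990.

\bibitem{Huebschmann}
J.~Huebschmann.
Minimal free multi models for chain algebras.
\emph{Georgian Math. J.}, 11, 2004. arXiv:math/0405172.

\bibitem{Kadeishvili}
T.~V. Kadeishvili.
On the homology theory of fibre spaces.
\emph{Russian Math. Surveys}, 35(3):231--238, 1980.

\bibitem{LM}
V.~Lyubashenko and O.~Manzyuk.
Free $A_\infty$-categories.
\emph{Theory Appl. Categ.}, 16, 2006. arXiv:math/0312339.

\bibitem{MaesMuro}
J.~Maes and F.~Muro.
Derived homotopy algebras.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 153, 2023. arXiv:2106.14987.

\bibitem{MuroRoitzheim}
F.~Muro and C.~Roitzheim.
Homotopy theory of bicomplexes.
\emph{J. Pure Appl. Algebra}, 223:1913--1939, 2019.

\bibitem{Sagave}
S.~Sagave.
DG-algebras and derived $A_\infty$-algebras.
\emph{J. Reine Angew. Math.}, 639:73--105, 2010. arXiv:0711.4499.

\bibitem{Saneblidze}
S.~Saneblidze.
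Filtered Hirsch algebras. arXiv:0707.2165.

\bibitem{Tate}
J.~Tate.
Homology of Noetherian rings and local rings.
\emph{Illinois J. Math.}, 1:14--27, 1957.

\bibitem{Weibel}
C.~A. Weibel.
\emph{An introduction to homological algebra}.
Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
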